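\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ps}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\gotR}{\mathfrak R}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Rk}{\operatorname{Rk}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

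\title[Rank completions of crossed products]{Rank completions of crossed products via dyadic matrix units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a homeomorphism of an infinite, totally disconnected, compact metrizable space $X$, let $\mu$ be a full ergodic invariant probability measure, and let $K$ be a field. Ara and Claramunt proved that $\mu$ extends to a unique Sylvester matrix rank function on $C_K(X)\rtimes_T\Z$, that this function is faithful and extremal, and that the rank completion is von Neumann's continuous factor $\calM_K$. We give a short, self-contained proof. By cutting Kakutani towers into pieces of equal measure, we find the chain of matrix algebras defining $\calM_K$ directly inside the completion. Uniqueness and extremality then follow from the uniqueness of the rank on a matrix algebra. The isomorphism preserves the involution for every involution on $K$, positive definite or not.
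\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and motivation}\label{sec:intro}

Sylvester matrix rank functions go back to Malcolmson's work on homomorphisms to division rings \cite{Mal}. Over a general field they take over part of the role that traces play for operator algebras. In this analogy, the hyperfinite $\mathrm{II}_1$ factor corresponds to von Neumann's continuous factor $\calM_K$, the rank completion of $\varinjlim M_{2^k}(K)$. An ergodic measure-preserving automorphism of a standard atomless probability space gives rise to the hyperfinite factor, so one expects its algebraic crossed product to give rise to $\calM_K$.

Ara and Claramunt \cite[Theorem 4.7, Proposition 4.8 and Theorem 4.9]{AC} showed that it does. Let $T$ be a homeomorphism of an infinite, totally disconnected, compact metrizable space $X$, with a full ergodic invariant probability measure $\mu$, and put $\calA=C_K(X)\rtimes_T\Z$. Their theorem says that exactly one Sylvester matrix rank function on $\calA$ gives $\chi_U$ the rank $\mu(U)$ for all clopen sets $U$. This function is faithful and extremal, and the completion of $\calA$ is isomorphic to $\calM_K$, as a $*$-algebra if $K$ has a positive definite involution. Our purpose is to give a simpler proof, which also removes the positivity assumption (Theorem \ref{thm:main}).

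The proof in \cite{AC} embeds approximating subalgebras of $\calA$ into infinite products of matrix algebras, passes to a limit $\gotR_\infty$, and proves that the resulting rank function is unique and extremal. The structure theory of regular self-injective rings then shows that the completion is a continuous factor. Finally, this factor is identified by the characterization of $\calM_K$ in \cite{AC2}. That result extends a theorem of von Neumann \cite{Hal}, rests on perturbation estimates for matrix units, and needs a separate version for involutions.

Two other approaches are close to the problem. Jiang \cite{Jiang} has recently proved a uniqueness theorem for rank completions of Bratteli systems over arbitrary coefficient rings, by an approximate intertwining argument. To apply it here, one would still have to construct a suitable Bratteli system and prove that its weights are extremal. Earlier, Elek \cite{Elek} had identified the continuous rings of lamplighter groups with $\calM_\C$. Working with affiliated operators, he first treats the odometer, then proves invariance under orbit equivalence, and concludes by the Ornstein--Weiss theorem.

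We reverse the order of \cite{AC} and identify the completion first. Given any $*$-invariant rank function compatible with $\mu$, we construct unital subalgebras $M_{2^{k_1}}(K)\subseteq M_{2^{k_2}}(K)\subseteq\cdots$ of the completion whose union is dense. The inclusions are exact and the sizes are powers of $2$, so the completion is $\calM_K$ by definition. No perturbation or intertwining takes place, and no classification theorem for rings or for equivalence relations is used. Uniqueness and extremality follow because a rank function dominated by a multiple of that of $\calM_K$ must equal it.

The tools are classical. Cutting into pieces of dyadic size and then refining inside a corner is the method of Murray and von Neumann \cite{MvN} and of Dye's orbit equivalence theorem \cite{Dye} (see also \cite{KM}); an approximate form of it is used in \cite{AC2}. Elek \cite{Elek} observed, over $\C$, that the rank closure contains the characteristic functions of measurable sets and the piecewise translations. The truncation formula that we use for existence is of a standard F\o lner type, studied in much greater generality in \cite{JL}. Our contribution is to run the cutting argument inside an abstract rank completion, before anything is known about its structure, and to deduce the whole theorem from it.

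Section \ref{sec:prelim} fixes notation and proves three elementary lemmas. Section \ref{sec:main} constructs the chain of matrix algebras, and Subsection \ref{subsec:rank} deduces the theorem. Subsection \ref{subsec:approx}, which is not needed for that proof, recovers the assertions that the three cited results of \cite{AC} make about the approximating algebras.

\section{Background and preliminaries}\label{sec:prelim}

Throughout, $K$ is a field with an involution $*$. The identity is allowed, so this places no restriction on $K$. We write $\Rk$ for the usual rank of a matrix over $K$.

\subsection{Sylvester matrix rank functions}

\begin{definition}\label{def:rank}
A \emph{Sylvester matrix rank function} on a unital $K$-algebra $R$ is a map $\rho$ from the rectangular matrices over $R$ to $[0,\infty)$ such that, whenever the sizes match,
\begin{enumerate}[a)]
\item $\rho(0)=0$ and $\rho(1)=1$;
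\item $\rho(MM')\le\min\{\rho(M),\rho(M')\}$;
\item $\rho\left(\begin{smallmatrix}M&0\\0&M'\end{smallmatrix}\right)=\rho(M)+\rho(M')$;
\item $\rho\left(\begin{smallmatrix}M&M''\\0&M'\end{smallmatrix}\right)\ge\rho(M)+\rho(M')$.
\end{enumerate}
These maps form a convex set $\Ps(R)$, whose extreme points are called \emph{extremal}. We call $\rho$ \emph{faithful} if $\rho(a)>0$ for all nonzero $a\in R$.
\end{definition}

Since $M+M'$ factors through $\diag(M,M')$, the function $\rho$ is subadditive. Hence
\begin{equation}\label{eq:cont}
\rho(ab-a'b')\le\rho(a-a')+\rho(b-b'),\qquad
|\rho(M)-\rho(M')|\le\sum_{i,j}\rho(M_{ij}-M'_{ij}).
\end{equation}
The Hausdorff completion of $R$ for the pseudo-metric $\rho(a-b)$ is therefore a $K$-algebra, the \emph{rank completion}, and $\rho$ extends continuously to a faithful Sylvester matrix rank function on it. A series $\sum a_n$ converges there as soon as $\sum\rho(a_n)<\infty$.

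If $R$ is a $*$-algebra and $M^*$ denotes the $*$-transpose, then $\rho^*(M):=\rho(M^*)$ defines another element of $\Ps(R)$; to check d), interchange the block rows and the block columns. When $\rho=\rho^*$, the involution is isometric and extends to the completion.

\begin{lemma}\label{lem:matrix}
Let $\rho\in\Ps(R)$ and let $\varphi\colon M_n(K)\to R$ be a $K$-algebra homomorphism, not necessarily unital. Then $\rho(\varphi(M))=\Rk(M)\,\rho(\varphi(e_{11}))$ for every matrix $M$ over $M_n(K)$. In particular, $\Ps(M_n(K))=\{\frac1n\Rk\}$.
\end{lemma}

\begin{proof}
We may assume that $M\neq0$. Let $M'=\diag(e_{11},\dots,e_{11})$, with $\Rk(M)$ blocks. As $M$ and $M'$ have the same rank over $K$, each is obtained from the other by multiplying on both sides by matrices over $M_n(K)$. Now apply b) and c). For the last assertion, take $\varphi=\mathrm{id}$ and use $\rho(1)=1$.
\end{proof}

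\subsection{The von Neumann continuous factor}

The maps $x\mapsto\diag(x,x)$ preserve normalized ranks and $*$-transposes. By definition, $\calM_K$ is the rank completion of the resulting $*$-algebra $\varinjlim M_{2^k}(K)$. We denote its Sylvester matrix rank function by $\rk_\calM$.

\begin{lemma}\label{lem:dom}
Let $\varphi\colon R\to\calM_K$ be a unital $K$-algebra homomorphism with dense image, and put $\rho=\rk_\calM\circ\varphi$. If $\sigma\in\Ps(R)$ and there is a constant $c$ with $\sigma(a)\le c\rho(a)$ for all $a\in R$, then $\sigma=\rho$. In particular, $\rho$ is extremal.
\end{lemma}

\begin{proof}
By \eqref{eq:cont}, $|\sigma(M)-\sigma(M')|\le c\sum_{i,j}\rk_\calM(\varphi(M_{ij})-\varphi(M'_{ij}))$. So $\sigma$ descends to $\varphi(R)$ and extends continuously to matrices over $\calM_K$, and the axioms pass to the limit. By Lemma \ref{lem:matrix}, the extension agrees with $\rk_\calM$ on matrices over each $M_{2^k}(K)$, and hence everywhere. Finally, if $\rho=\lambda\sigma+(1-\lambda)\sigma'$ with $0<\lambda<1$, then $\sigma\le\lambda^{-1}\rho$, so $\sigma=\rho=\sigma'$.
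\end{proof}

\subsection{Crossed products and towers}\label{subsec:towers}

For the rest of the paper, $X$ is an infinite, totally disconnected, compact metrizable space, $T$ is a homeomorphism of $X$, and $\mu$ is an ergodic $T$-invariant Borel probability measure which is \emph{full}, that is, positive on nonempty open sets.

Let $C_K(X)$ be the algebra of locally constant functions $X\to K$, with the pointwise involution. The $*$-algebra $\calA=C_K(X)\rtimes_T\Z$ consists of the finite sums $\sum_i f_it^i$ with $f_i\in C_K(X)$, where $tft^{-1}=f\circ T^{-1}$ and $t^*=t^{-1}$. It has countable dimension, because $X$ has only countably many clopen sets. A Sylvester matrix rank function $\rho$ on an algebra containing $C_K(X)$ is \emph{compatible} (with $\mu$) if $\rho(\chi_U)=\mu(U)$ for every clopen set $U$.

The measure $\mu$ has no atoms. Indeed, the orbit of an atom would be finite by invariance, conull by ergodicity, and hence all of $X$ by fullness. We will use two standard facts of measure theory. First, since $\mu$ is atomless, a Borel set $B$ has Borel subsets of every measure in $[0,\mu(B)]$. Second, since the clopen sets form an algebra generating the Borel sets, there are clopen sets $U_n$ with $\mu(U_n\triangle B)\to0$.

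We next recall Kakutani's towers \cite{Kak}. Let $E$ be a Borel set and $\calP$ a finite Borel partition of $X\setminus E$. Denote by $\V(E,\calP)$ the countable family of all nonempty sets
\[
W=E\cap T^{-1}Z_1\cap\dots\cap T^{-(k-1)}Z_{k-1}\cap T^{-k}E\qquad(k\ge1,\ Z_j\in\calP),
\]
and write $|W|=k$. The sets $T^lW$ with $0\le l<|W|$ are called \emph{levels}. A level lies in $E$ if $l=0$, and in a member of $\calP$ otherwise.

\begin{lemma}\label{lem:towers}
If $\mu(E)>0$, then $\bigcup_{n\ge0}T^nE$ is conull, and the levels partition a conull subset of $X$. In particular, $\sum_{W}|W|\,\mu(W)=1$.
\end{lemma}

\begin{proof}
Let $Y=\bigcup_{n\ge0}T^nE$. The sets $T^{-m}Y$ increase with $m$, all have measure $\mu(Y)$, and have an invariant union of positive measure. Thus $\mu(Y)=1$. Likewise $\bigcup_{n\ge1}T^{-n}E$ is conull. A point $x$ of both sets lies in exactly one level $T^lW$: the integer $l\ge0$ is the least with $T^{-l}x\in E$, and $W$ records the members of $\calP$ that $T^{-l}x$ visits before returning to $E$. No other point lies in a level.
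\end{proof}

\section{The main construction}\label{sec:main}

In this section $\rho\in\Ps(\calA)$ is \emph{any} compatible function with $\rho=\rho^*$, and $\calQ$ is the corresponding rank completion. Elements of $\calA$ and their images in $\calQ$ are denoted by the same symbols. Borel sets are considered modulo null sets.

\subsection{Borel sets in the completion}

For clopen sets $U,V$ we have $\chi_U-\chi_V=(\chi_U-\chi_V)\chi_{U\triangle V}$, so $\rho(\chi_U-\chi_V)\le\mu(U\triangle V)$. Each Borel set $B$ therefore determines an element $\chi_B:=\lim_n\chi_{U_n}$ of $\calQ$, where the $U_n$ are any clopen sets with $\mu(U_n\triangle B)\to0$. By continuity, $B\mapsto\chi_B$ is finitely additive and
\[
\chi_B^*=\chi_B,\qquad\chi_B\chi_C=\chi_{B\cap C},\qquad t\chi_Bt^{-1}=\chi_{TB},\qquad\rho(\chi_B)=\mu(B).
\]
The last identity shows that it is also countably additive.

A \emph{partial isometry from $B$ to $C$} is an element $v\in\chi_C\calQ\chi_B$ with $v^*v=\chi_B$ and $vv^*=\chi_C$. For example, $t\chi_B$ is a partial isometry from $B$ to $TB$. The next lemma is the exhaustion argument usually attributed to Hopf.

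\begin{lemma}\label{lem:hopf}
If $\mu(B)=\mu(C)$, there is a partial isometry from $B$ to $C$.
\end{lemma}

\begin{proof}
For $n\ge0$, define recursively
\[
B_n=\Big(B\setminus\bigcup_{j<n}B_j\Big)\cap T^{-n}\Big(C\setminus\bigcup_{j<n}T^jB_j\Big).
\]
The $B_n$ are disjoint subsets of $B$, and the $T^nB_n$ are disjoint subsets of $C$. The remainders $B'=B\setminus\bigcup_nB_n$ and $C'=C\setminus\bigcup_nT^nB_n$ thus have equal measure. By construction $C'$ misses $\bigcup_{n\ge0}T^nB'$, so both remainders are null by Lemma \ref{lem:towers}. The series $v=\sum_nt^n\chi_{B_n}$ converges in $\chi_C\calQ\chi_B$, since $\sum_n\mu(B_n)\le1$. By disjointness, $v^*v=\sum_n\chi_{B_n}=\chi_B$ and $vv^*=\sum_n\chi_{T^nB_n}=\chi_C$.
\end{proof}

\subsection{Dyadic matrix units}

We first cut $X$ into pieces of equal measure, most of which $T$ carries to the next piece.

\begin{lemma}\label{lem:cut}
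Let $\calP$ be a finite Borel partition of $X$, let $B$ be a Borel set of measure $2^{-k}$ for some integer $k\geq0$, and let $\delta>0$. There are a power $N$ of $2$ and a Borel partition $X_1,\dots,X_N$ of $X$ such that:
\begin{enumerate}[(i)]
\item each $X_i$ has measure $1/N$ and lies in $B$ or in $X\setminus B$;
\item all but at most $\delta N$ indices $i$ are \emph{good}, meaning that $i\ge2$, $X_i=TX_{i-1}$, and $X_i$ lies in a member of $\calP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Refine $\calP$ so that $B$ is a union of members and some member $E$ satisfies $0<\mu(E)<\delta/2$. Put $\V=\V(E,\calP\setminus\{E\})$. By Lemma \ref{lem:towers} and dominated convergence, there is a power $N\ge2^k$ of $2$ with
\[
\sum_{W\in\V}|W|\,\frac{\lfloor N\mu(W)\rfloor}{N}>1-\frac\delta2 .
\]
In each $W\in\V$ choose $\lfloor N\mu(W)\rfloor$ disjoint sets of measure $1/N$. For each chosen set $Y\subseteq W$ form the list $Y,TY,\dots,T^{|W|-1}Y$, and concatenate these lists. The listed sets are disjoint, each lies in a member of $\calP$, and they leave uncovered a set of measure less than $\delta/2$. The uncovered parts of $B$ and of $X\setminus B$ have measures in $\frac1N\Z$. Cut them into sets of measure $1/N$ and append these to the list. This gives (i). An index $i$ is good unless $X_i$ lies in $E$ or was appended, which gives (ii).
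\end{proof}

\begin{definition}
A \emph{dyadic system} over a Borel set $B$ is a family $(e_{ij})_{1\le i,j\le n}$ in $\calQ$, whose size $n$ is a power of $2$, such that
\[
e_{ij}e_{kl}=\delta_{jk}e_{il},\qquad e_{ij}^*=e_{ji},\qquad\sum_ie_{ii}=\chi_B,
\]
and $e_{11}=\chi_C$ for some Borel set $C$. By Lemma \ref{lem:matrix}, $\mu(C)=\mu(B)/n$.
\end{definition}

\begin{proposition}\label{prop:local}
Let $B$ be a Borel set of measure $2^{-k}$, let $F\subseteq\chi_B\calQ\chi_B$ be finite, and let $\varepsilon>0$. There is a dyadic system over $B$ whose linear span comes within $\varepsilon$ of every element of $F$.
\end{proposition}

\begin{proof}
Approximate each element of $F$ within $\varepsilon/2$ by an element of $\calA$. For some $L$, each approximant is built by sums and products from at most $L$ letters, counted with repetition, where a letter is $t$, $t^*$ or a function $f\in C_K(X)$. Let $\calP$ be a finite clopen partition on whose members all the functions that occur are constant. Apply Lemma \ref{lem:cut} with $\delta=\varepsilon/(2L)$.

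For $2\le i\le N$ choose a partial isometry $v_i$ from $X_{i-1}$ to $X_i$: take $v_i=\chi_{X_i}t$ if $i$ is good, and use Lemma \ref{lem:hopf} otherwise. Put
\[
w_1=\chi_{X_1},\qquad w_i=v_iw_{i-1},\qquad g_{ij}=w_iw_j^*.
\]
Each $w_i$ is a partial isometry from $X_1$ to $X_i$, so $w_i^*w_j=\delta_{ij}\chi_{X_1}$. Hence $(g_{ij})$ is a dyadic system over $X$, with $g_{ii}=\chi_{X_i}$ and $g_{i,i-1}=v_i$. Its span $\calD$ is a $*$-subalgebra of $\calQ$.

Let $G$ be the union of the $X_i$ with $i$ good. For each function $f$ occurring as a letter, let $f(X_i)$ be its value on such an $X_i$. The elements
\[
\chi_Gt=\sum_{i\text{ good}}g_{i,i-1},\qquad\chi_Gf=\sum_{i\text{ good}}f(X_i)\,g_{ii}
\]
and $(\chi_Gt)^*$ belong to $\calD$. Since $\rho(1-\chi_G)\le\delta$, every letter is within $\delta$ of an element of $\calD$. By subadditivity and \eqref{eq:cont}, each $a\in F$ is within $\varepsilon/2+L\delta=\varepsilon$ of some $b\in\calD$. As $a=\chi_Ba\chi_B$, it is also within $\varepsilon$ of $\chi_Bb\chi_B$. This element lies in the span of those $g_{ij}$ with $X_i,X_j\subseteq B$, and these form a dyadic system over $B$ of size $2^{-k}N$.
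\end{proof}

\begin{theorem}\label{thm:completion}
There is a $*$-isomorphism of $K$-algebras $\calQ\cong\calM_K$ which preserves the ranks of all matrices.
\end{theorem}

\begin{proof}
Let $a_1,a_2,\dots$ span $\calA$. We construct dyadic systems over $X$ with spans $K=\calD_0\subseteq\calD_1\subseteq\cdots$, such that $a_1,\dots,a_m$ are within $1/m$ of $\calD_m$.

Suppose that $\calD_{m-1}$ is spanned by the system $(e_{ij})$ of size $n$. Then $e_{11}=\chi_B$ with $\mu(B)=1/n$. Proposition \ref{prop:local} gives a dyadic system $(g_{rs})$ over $B$ whose span comes within $1/(mn^2)$ of $e_{1i}a_le_{j1}$ for all $i,j\le n$ and $l\le m$. The elements
\[
e'_{(r,i),(s,j)}=e_{i1}\,g_{rs}\,e_{1j},
\]
with the pairs ordered lexicographically, form a dyadic system over $X$ whose first element is $g_{11}$. Let $\calD_m$ be its span. Since $a_l=\sum_{i,j}e_{i1}(e_{1i}a_le_{j1})e_{1j}$, each $a_l$ with $l\le m$ is within $1/m$ of $\calD_m$. Since $e_{ij}=\sum_re'_{(r,i),(r,j)}$, we have $\calD_{m-1}\subseteq\calD_m$, and in these matrix units the inclusion is $x\mapsto\diag(x,\dots,x)$.

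The closure of $\bigcup_m\calD_m$ is a subspace containing every $a_l$, so it is $\calQ$. The sizes of the systems are unbounded, since otherwise $\rho$ would take only finitely many values on $\calQ$, whereas $\rho(\chi_B)=\mu(B)$ takes all values in $[0,1]$. Thus $\bigcup_m\calD_m$ is $*$-isomorphic to $\varinjlim M_{2^k}(K)$. This isomorphism preserves ranks by Lemma \ref{lem:matrix}, so it extends to the completions.
\end{proof}

\section{Sylvester matrix rank functions on \texorpdfstring{$\calA$}{A}}\label{sec:rank}

\subsection{Existence, uniqueness and the completion}\label{subsec:rank}

It remains to exhibit one compatible function. For $a=\sum_if_it^i\in\calA$, $x\in X$ and $n\ge1$, put
\[
a^{x,n}=\big(f_{j-k}(T^jx)\big)_{0\le j,k<n}\in M_n(K).
\]
For a matrix $M$ over $\calA$, define the block matrix $M^{x,n}$ entrywise. It is a locally constant function of $x$.

\begin{lemma}\label{lem:exist}
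For any free ultrafilter $\omega$ on $\N$, the formula
\begin{equation}\label{eq:rank}
\rk_\calA(M)=\lim_{n\to\omega}\frac1n\int_X\Rk(M^{x,n})\,d\mu(x)
\end{equation}
defines a faithful compatible Sylvester matrix rank function on $\calA$.
\end{lemma}

\begin{proof}
Axioms a), c) and d) are inherited from $\Rk$. For b), let $\calA$ act on the vector space with basis $(\xi_j)_{j\in\Z}$ by $t\xi_j=\xi_{j+1}$ and $f\xi_j=f(T^jx)\xi_j$. Then $a^{x,n}$ is the compression of $a$ to the span of $\xi_0,\dots,\xi_{n-1}$. If $b\in\calA$ involves only powers $t^i$ with $|i|\le d$, then $b\xi_k$ lies in this span for $d\le k<n-d$. So $(ab)^{x,n}$ and $a^{x,n}b^{x,n}$ differ in at most $2d$ columns. It follows that the rank of $(MM')^{x,n}-M^{x,n}(M')^{x,n}$ is bounded independently of $x$ and $n$, which gives b).

The matrix $\chi_U^{x,n}$ is diagonal with entries $\chi_U(T^jx)$, so $\rk_\calA(\chi_U)=\mu(U)$ by invariance of $\mu$. Finally, let $a\ne0$. After multiplying by a power of the unit $t$, we may assume that $a=\sum_{i\ge0}f_it^i$ with $f_0\ne0$. Then $a^{x,n}$ is triangular with diagonal entries $f_0(T^jx)$. Hence $\rk_\calA(a)\ge\mu(\{f_0\ne0\})$, which is positive because $\mu$ is full.
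\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ be a homeomorphism of an infinite, totally disconnected, compact metrizable space $X$, let $\mu$ be a full ergodic $T$-invariant Borel probability measure, and let $K$ be a field with any involution. Put $\calA=C_K(X)\rtimes_T\Z$.
\begin{enumerate}[(i)]
\item There is exactly one $\rk_\calA\in\Ps(\calA)$ with $\rk_\calA(\chi_U)=\mu(U)$ for all clopen $U\subseteq X$. It is faithful and extremal.
\item The involution extends to the $\rk_\calA$-completion of $\calA$, and this completion is isomorphic to $\calM_K$ by a rank-preserving $*$-isomorphism of $K$-algebras. In particular, $\calA$ embeds in $\calM_K$ as a dense $*$-subalgebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:exist} provides a faithful compatible function $\rk_\calA$. Let $\sigma\in\Ps(\calA)$ be any compatible function. Then
\[
\rho=\tfrac14\big(\rk_\calA+\rk_\calA^*+\sigma+\sigma^*\big)
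\]
is compatible and satisfies $\rho=\rho^*$. By Theorem \ref{thm:completion}, $\rho=\rk_\calM\circ\varphi$ for a unital homomorphism $\varphi\colon\calA\to\calM_K$ with dense image. Both $\sigma$ and $\rk_\calA$ are at most $4\rho$, so Lemma \ref{lem:dom} shows that $\sigma=\rho=\rk_\calA$ and that this function is extremal. This proves (i), and (ii) is now Theorem \ref{thm:completion}.
\end{proof}

\begin{remark}
By uniqueness, \eqref{eq:rank} does not depend on $\omega$, so it is an ordinary limit.
\end{remark}

\begin{remark}
Von Neumann regularity played no part in the proof. The completion of a regular ring with respect to a pseudo-rank function is regular \cite[Theorem 19.6]{Goo}, so $\calM_K$ is regular, and hence so is the completion of $\calA$. Suppose that the involution of $K$ is positive definite, that is, $\sum\lambda_i^*\lambda_i=0$ only when all $\lambda_i=0$. Then $\Rk(x^*x)=\Rk(x)$ for matrices over $K$, and by continuity $\rk_\calM(x^*x)=\rk_\calM(x)$ on $\calM_K$. So $x^*x=0$ implies $x=0$, and the completion is $*$-regular, as asserted in \cite[Theorem 4.9]{AC}.
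\end{remark}

\subsection{Relation with the approximation algebras}\label{subsec:approx}

In \cite{AC} the completion is also described through two auxiliary algebras $\calA_\infty$ and $\gotR_\infty$. We now locate them in the $\rk_\calA$-completion $\calQ\supseteq\calA$, whose rank function we again denote by $\rho$.

Let $E_1\supseteq E_2\supseteq\cdots$ be clopen sets whose intersection is a single point. Let $\calP_n$ be a finite clopen partition of $X\setminus E_n$, and assume that the partitions $\calP_n\cup\{E_n\}$ are successively finer and together generate the topology. Let $\calA_n$ be the unital $*$-subalgebra of $\calA$ generated by the elements $\chi_Zt$ with $Z\in\calP_n$; these subalgebras increase with $n$. Put $\V_n=\V(E_n,\calP_n)$ and
\[
\gotR_n=\prod_{W\in\V_n}M_{|W|}(K),\qquad\rk_n\big((x_W)_W\big)=\sum_{W\in\V_n}\mu(W)\Rk(x_W).
\]
Write $e_{ij}(W)$, $0\le i,j<|W|$, for the matrix units of the factor indexed by $W$, and $h_W$ for its unit.

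\begin{proposition}\label{prop:approx}
The assignment $e_{ij}(W)\mapsto t^i\chi_Wt^{-j}$ extends to a rank-preserving unital $*$-embedding of $\gotR_n$ in $\calQ$. Identifying $\gotR_n$ with its image, we have:
\begin{enumerate}[(i)]
\item $\calA_n\subseteq\gotR_n\subseteq\gotR_{n+1}$.
\item The algebras $\calA_\infty=\bigcup_n\calA_n$ and $\gotR_\infty=\bigcup_n\gotR_n$ contain $C_K(X)$ and are dense in $\calQ$. Thus $\calA_\infty$, $\calA$ and $\gotR_\infty$ have the same rank completion $\calQ\cong\calM_K$.
\item The restriction of $\rho$ is the only compatible element of $\Ps(\gotR_\infty)$. It is faithful and extremal.
\end{enumerate}
\end{proposition}

\begin{proof}
As the levels are disjoint, the elements $t^i\chi_Wt^{-j}$ form mutually orthogonal systems of matrix units, and we obtain a $*$-homomorphism $\bigoplus_WM_{|W|}(K)\to\calQ$. Ranks add over orthogonal corners: if $e,f$ are orthogonal idempotents, $a=eae$ and $b=fbf$, then $\diag(a,b)=\binom ef(a+b)\,(e\ \ f)$. So the homomorphism preserves ranks, by Lemma \ref{lem:matrix}. Each $\mu(W)$ is positive and $\sum_W|W|\mu(W)=1$, so $\gotR_n$ is the $\rk_n$-completion of the direct sum. The homomorphism therefore extends to $\gotR_n$, with closed image, and it is unital by Lemma \ref{lem:towers}.

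(i) Up to a null set, each $Z\in\calP_n$ is the union of the levels $T^lW$ that it contains, and these have $l\ge1$. Therefore
\begin{equation}\label{eq:pi}
\chi_Zt=\sum_{T^lW\subseteq Z}e_{l,l-1}(W)\in\gotR_n .
\end{equation}
Next let $W\in\V_n$ and $W'\in\V_{n+1}$. Each of the sets $W',TW',\dots,T^{|W'|}W'$ lies in a single member of $\calP_n\cup\{E_n\}$, and the last one lies in $E_n$. So if a level $T^lW'$ meets $W$, then $T^lW'\subseteq W$ and $l+|W|\le|W'|$. These levels cover $W$ up to a null set, whence
\begin{equation}\label{eq:j}
e_{ij}(W)=\sum_{T^lW'\subseteq W}e_{i+l,j+l}(W')\in\gotR_{n+1}.
\end{equation}
As $\gotR_{n+1}$ is closed, it contains $\gotR_n$.

(ii) The algebra $\calA_n$ contains $\chi_Z=(\chi_Zt)(\chi_Zt)^*$ for $Z\in\calP_n$, and hence also $\chi_{E_n}$. By compactness, every clopen set is a union of members of some $\calP_n\cup\{E_n\}$, so $C_K(X)\subseteq\calA_\infty$. Moreover $\chi_{X\setminus E_n}t\in\calA_n$ converges to $t$, because $\mu$ is atomless and so $\mu(E_n)\to0$. The closure of $\calA_\infty$ is thus a $*$-subalgebra containing $\calA$, and it equals $\calQ$. By (i), $\gotR_\infty\supseteq\calA_\infty$ is dense too.

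(iii) Let $\sigma\in\Ps(\gotR_\infty)$ be compatible and let $x\in\gotR_n$. For a finite set $S\subseteq\V_n$, subadditivity and Lemma \ref{lem:matrix} give
\[
\sigma(x)\le\sum_{W\in S}\sigma(h_Wx)+\sigma\Big(1-\sum_{W\in S}h_W\Big)
=\sum_{W\in S}\mu(W)\Rk(x_W)+\sum_{W\notin S}|W|\mu(W).
\]
Letting $S$ exhaust $\V_n$, we get $\sigma(x)\le\rho(x)$. Uniqueness and extremality now follow from (ii) and Lemma \ref{lem:dom}, and faithfulness is inherited from $\calQ$.
\end{proof}

Formulas \eqref{eq:pi} and \eqref{eq:j} show that the inclusions in (i) are the map $\pi_n\colon a\mapsto(h_Wa)_W$ and the block-diagonal map $j_n$ of \cite[Section 4.1]{AC}. So $\gotR_\infty$ is the direct limit considered there, and $\calQ$ is the algebra denoted there by $\gotR_{\rk}$.

\begin{thebibliography}{99}

\bibitem{AC2}
P. Ara and J. Claramunt, \emph{Uniqueness of the von Neumann continuous factor}, Canad. J. Math. \textbf{70} (2018), 961--982.

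\bibitem{AC}
P. Ara and J. Claramunt, \emph{Sylvester matrix rank functions on crossed products}, arXiv:1902.06476 (2019).

\bibitem{Dye}
H. A. Dye, \emph{On groups of measure preserving transformations. I}, Amer. J. Math. \textbf{81} (1959), 119--159.

\bibitem{Elek}
G. Elek, \emph{Lamplighter groups and von Neumann's continuous regular ring}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2871--2883; arXiv:1402.5499.

\bibitem{Goo}
K. R. Goodearl, \emph{Von Neumann Regular Rings}, second edition, Krieger, Malabar, 1991.

\bibitem{Hal}
I. Halperin, \emph{Von Neumann's manuscript on inductive limits of regular rings}, Canad. J. Math. \textbf{20} (1968), 477--483.

\bibitem{Jiang}
B. Jiang, \emph{Uniqueness of rank-metric completions of Bratteli systems}, arXiv:2609.12924 (2026).

\bibitem{JL}
B. Jiang and H. Li, \emph{Sylvester rank functions for amenable normal extensions}, J. Funct. Anal. \textbf{280} (2021); arXiv:2002.12522.

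\bibitem{Kak}
S. Kakutani, \emph{Induced measure preserving transformations}, Proc. Imp. Acad. Tokyo \textbf{19} (1943), 635--641.

\bibitem{KM}
A. S. Kechris and B. D. Miller, \emph{Topics in Orbit Equivalence}, Lecture Notes in Math. 1852, Springer, Berlin, 2004.

\bibitem{Mal}
P. Malcolmson, \emph{Determining homomorphisms to skew fields}, J. Algebra \textbf{64} (1980), 399--413.

\bibitem{MvN}
F. J. Murray and J. von Neumann, \emph{On rings of operators. IV}, Ann. of Math. (2) \textbf{44} (1943), 716--808.

\end{thebibliography}

\end{document}
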